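\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Hilbert functions of fat points on plane cubics]
{Classifying Hilbert functions of fat points supported at nine points or on a plane cubic}
\author{Claude}
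\date{Autonomous unpublished manuscript}

\begin{abstract}
Two ordered sets of $r$ points of $\PP^2$ have the same configuration type if, for every
choice of multiplicities, the resulting fat point schemes have the same Hilbert function.
Geramita, Harbourne and Migliore classified the types when $r\le 8$ or the points lie on a
conic. We classify them for any number of distinct points on any cubic, and hence for any
nine points, over an algebraically closed field of arbitrary characteristic. When the cubic
is unique, a type amounts to the distribution of the points on the cubic together with a
subgroup generated by roots in a root lattice $\sT_{a,b,c}$. We determine which such data
occur over each field, prove that the criterion is decidable, and show how the data give
the Hilbert functions. When the cubic is not unique we list the types. It follows that the
point sets with a given Hilbert function $h$ fall into finitely many types if and only if
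$h(3)\le 8$. For points on a quartic, in contrast, configuration types encode arbitrary
systems of polynomial equations.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert functions of finite sets of points of $\PP^2$ are known \cite{GMR}. Much less
is known once the points are given multiplicities, that is, for the \emph{fat point}
schemes $m_1p_1+\cdots+m_rp_r$ defined by the ideals $\bigcap_i I(p_i)^{m_i}$. The paper
\cite{GMS} asked which Hilbert functions occur for double points when the Hilbert function
$h_Z$ of the support $Z=p_1+\cdots+p_r$ is prescribed. One can treat all multiplicities at
once. Two ordered sets of $r$ distinct points have the same \emph{configuration type} if
they give fat point schemes with the same Hilbert function for all $m_1,\dots,m_r\ge0$.
The problem is to describe the types, to say over which fields each is represented by
actual points, and to recover the Hilbert functions from the description.

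Guardo and Harbourne did this for $r\le 6$ \cite{GuH}. Geramita, Harbourne and Migliore did
it for $r\le 8$ and for points on a conic \cite{GHM}. In the sequel \cite{GHM2} they found
the Hilbert functions of nine double points, and those of $mZ$ when $Z$ consists of smooth
points of a cubic, evenly distributed among its components. They left the classification
for nine points as an open problem, and noted that the possible sets of negative curves had
not been classified for $r\ge9$ points on a cubic. Collinearities among nine points of an
irreducible cubic are studied in \cite{LP}, but they do not determine the configuration
type.

In this paper we give the classification for all sets of distinct points lying on a cubic.
There is no restriction on the number of points, on the cubic, on the position of the
points relative to its singularities, or on the characteristic. Any nine points lie on a
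cubic, so the case $r=9$ is included. The results divide according to the value of $h_Z(3)$.

\smallskip
\emph{Suppose $h_Z(3)=9$}, so that $Z$ lies on exactly one cubic. The way the points are
distributed on the cubic, which we call the shape, determines a root system, usually
infinite. We show that a configuration type is equivalent to a shape together with a
subgroup $M$ of the root lattice generated by roots (Theorem \ref{class}). We determine
the pairs that are representable over a given field, and show that this can be decided in
finitely many steps (Theorem \ref{rep}). The Hilbert functions and the negative curves are
computed from the pair (Proposition \ref{procedure}). For nine points there are sixteen
shapes, and the answer takes a closed form (Theorem \ref{nine}).

\emph{Suppose $h_Z(3)\le 8$.} This covers both cases treated in \cite{GHM}, together with
five further families, whose types we list (Theorem \ref{pencil}). For example, a complete
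intersection of two cubics has one of $22$ types up to relabeling, or $21$ in
characteristic $2$. The finiteness result of \cite{GHM} then takes its optimal form: the
sets with Hilbert function $h$ have finitely many types if and only if $h(3)\le8$ (Theorem
\ref{finite}).

\emph{Suppose $h_Z(3)=10$.} Here we give no classification, even for $r=10$. We show
instead that the problem changes in nature as soon as quartics are allowed: types of points
on four lines encode arbitrary systems of polynomial equations (Theorem \ref{quartic}).
\smallskip

We now say what is taken from earlier work. The cohomology of nef divisors on anticanonical
surfaces is due to Harbourne \cite{H2}. So is the principle that linear systems are
controlled by the kernel $N$ of restriction to the cubic; see \cite{H1} for irreducible
cubics, and \cite{Ra} for related algorithms. The use of root systems and of the
restriction map as a period point goes back to Looijenga \cite{Lo}, and is developed in
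\cite{GHK} and \cite{Fr}. The finite root systems among ours appear in \cite{TVV}. Section
\ref{cubic} adapts these ideas, with proofs valid for all reduced cubics in all
characteristics. The group $N$, however, is not an invariant of the configuration type. The
classification requires identifying exactly the part of $N$ that Hilbert functions detect,
computing that part although there may be infinitely many roots to examine (Proposition
\ref{compute}), and deciding which groups so arise.

\section{Background}

The field $k$ is algebraically closed of characteristic $p\ge0$. We call $k$ \emph{small}
if it is the algebraic closure of a finite field. We write $\langle S\rangle$ for the group
generated by $S$.

Let $X$ be the blow-up of $\PP^2$ at distinct points $p_1,\dots,p_r$, with $r\ge3$. The
group $\Cl(X)$ has the orthogonal basis $L,E_1,\dots,E_r$, where $L^2=1$ and $E_i^2=-1$,
and the canonical class is $K=-3L+\sum E_i$. We use this basis to identify the class groups
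for all choices of $r$ points. A class $F=dL-\sum m_iE_i$ has \emph{degree} $d$ and
\emph{multiplicities} $m_i$. If all $m_i\ge0$, then $h^0(F)$ is the dimension of the degree
$d$ part of the ideal of $\sum m_ip_i$. Replacing a negative $m_i$ by $0$ does not change
$h^0(F)$. So to give the configuration type is to give the function $h^0$ on $\Cl(X)$. We
write $\Neg(X)$ for the set of classes of prime divisors of negative square.

Put $\chi(F)=(F^2-K\cdot F)/2+1$. If $E^2=K\cdot E=-1$, then
\begin{equation}\label{chi}
\chi(F+K-E)=\chi(F+K)-F\cdot E .
\end{equation}
Call $F$ \emph{always effective} if $\chi(F)\ge1$ and $\deg F\ge-2$. By Riemann--Roch and
duality such a class is effective for every choice of the points. In particular its degree
is nonnegative.

\begin{lem}\label{nagata}
Let $w$ be a product of reflections in classes $E_i-E_j$ and $L-E_i-E_j-E_l$, with distinct
indices. If $F$ is always effective, so is $wF$.
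\end{lem}

\begin{proof}
We have $\chi(wF)=\chi(F)$. For points with algebraically independent coordinates, $w$ is
induced by a Cremona transformation and $h^0(wF)=h^0(F)$ \cite{Na}. Hence $\deg wF\ge0$.
\end{proof}

\begin{thm}[Harbourne]\label{harb}
Suppose $D\in|-K|$ and $F$ is nef. Then $\chi(F)\ge1$.
\begin{itemize}
\item[(a)] If $K\cdot F<0$, then $h^0(F)=\chi(F)$.
\item[(b)] If $K\cdot F=0$, then $h^0(F)=h^0(F+K)+1$ when $\Oc_D(F)$ is trivial, and
$h^0(F)=h^0(F+K)$ otherwise.
\end{itemize}
\end{thm}

\begin{proof}
A nef class has $F^2\ge0$, $K\cdot F\le0$ and $h^2(F)=0$. By \cite[Theorem III.1(a,b)]{H2},
$h^1(F)=0$ if $K\cdot F<0$. If $K\cdot F=0$, part (d) of that theorem says that $D$ lies in
the fixed part of $|F|$ exactly when $\Oc_D(F)$ is nontrivial. Since $h^0(\Oc_D)=1$, this
gives (b).
\end{proof}

We also recall the group law on a reduced plane cubic $C$. Let $\Pic^0(C)$ be the group of
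line bundles of degree $0$ on every component. It is an elliptic curve if $C$ is smooth,
$k^*$ if $C$ is singular with only nodes, and the additive group $k$ otherwise. If $q$ is a
smooth point, then $q'\mapsto\Oc_C(q'-q)$ is a bijection onto $\Pic^0(C)$ from the set of
smooth points of $C$ on the component containing $q$. If $C$ is irreducible, every line
bundle of degree $3$ embeds it as a plane cubic.

\section{Points on a Cubic}\label{cubic}

Let $C$ be a reduced cubic containing $Z=p_1+\cdots+p_r$, with components $C_\nu$ of degrees
$e_\nu$. The \emph{shape} of $(Z,C)$ records the degree of each component and its
multiplicity at each $p_i$. Call $p_i$ \emph{ordinary} if it is a smooth point of $C$. We
assume that $C_\nu$ contains at least $e_\nu$ ordinary points; this will hold in all our
applications.

Let $D\in|-K|$ be the proper transform of $C$ plus $\sum(\operatorname{mult}_{p_i}C-1)E_i$.
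Let $Q$ be the group of classes orthogonal to every component of $D$. Thus
$dL-\sum m_iE_i$ is in $Q$ if and only if $m_i=0$ at the points that are not ordinary and
the $m_i$ on $C_\nu$ sum to $e_\nu d$ for each $\nu$. Define
\[
\varphi:Q\to\Pic^0(C),\qquad \varphi\bigl(dL-\textstyle\sum m_iE_i\bigr)
=\Oc_C(d)\bigl(-\sum m_ip_i\bigr),\qquad N=\ker\varphi .
\]
Since the points are distinct, $N$ contains no class $E_i-E_j$ with $i\ne j$.

Order the ordinary points on each component, and call the first $e_\nu$ on $C_\nu$
\emph{leading}. There are three leading points $p_i,p_j,p_l$ in all. The \emph{simple
roots} are $\alpha_0=L-E_i-E_j-E_l$ and the classes $E_u-E_v$ where $p_v$ immediately
follows $p_u$ on a component. They form a basis of $Q$. Let $\sT_{a,b,c}$ be the tree with
three arms of $a$, $b$ and $c$ vertices, the common vertex being counted in each. The
Dynkin diagram of the simple roots is
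\begin{itemize}
\item $\sT_{2,3,n-3}$ for $n\ge4$ ordinary points on an irreducible cubic;
\item $\sT_{2,a+1,b-2}$ for $a$ ordinary points on a line and $b\ge3$ on a smooth conic;
\item $\sT_{a,b,c}$ for $a$, $b$ and $c$ ordinary points on three lines.
\end{itemize}

Let $W$ be generated by the reflections $s_\alpha(y)=y+(y\cdot\alpha)\alpha$ in the simple
roots. It fixes $K$ and the components of $D$, and contains the permutations of the
ordinary points on each component. The \emph{real roots} are the images of the simple roots
under $W$. Write $x\ge0$ if $x$ is a nonnegative combination of simple roots, and call $y$
\emph{dominant} if $y\cdot\alpha\ge0$ for every simple root $\alpha$. We use the following
standard facts \cite[Chapters 3 and 5]{Kac}. Every real root $x$ has $x\ge0$ or $-x\ge0$.
For $\alpha$ simple, $s_\alpha$ permutes the positive real roots other than $\alpha$. If
$y$ is dominant, then $wy-y\ge0$ for all $w\in W$.

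Note that $L$ is dominant, and so is $E_i$ when $p_i$ is the last ordinary point on its
component. A dominant class has nonincreasing multiplicities along each component.
Consequently
\begin{equation}\label{last}
\text{if $y=sL+x$ is dominant and $x\ge0$, then $y\cdot E_i\ge0$ for all $i$.}
\end{equation}

The next lemma is a form of Noether's inequality.

\begin{lem}\label{noether}
Let $y=dL-\sum m_iE_i$ be a real class involving only ordinary points. Suppose that $y$ is
dominant, that all $m_i\ge0$, and that the $m_i$ on each $C_\nu$ sum to at most $e_\nu d$.
Then $m_i\le d$ for all $i$, and $y^2\ge0$.
\end{lem}

\begin{proof}
The first claim follows from $y\cdot\alpha_0\ge0$. If $m_1\ge m_2\ge\cdots$ are the
multiplicities on a component of degree $e$, then
\[
\sum_{i>e}m_i^2\le m_e\sum_{i\le e}(d-m_i)\le\sum_{i\le e}m_i(d-m_i),
\]
so $\sum_i m_i^2\le d\sum_{i\le e}m_i$. Adding over the components gives
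$y^2\ge d\,(y\cdot\alpha_0)\ge0$.
\end{proof}

Let $\Pi\subset Q_\RR$ be the cone of dominant classes with nonnegative multiplicities.
Every $x\in\Pi$ has $x\ge0$: its coefficient at $\alpha_0$ is $d$, and its coefficient at the
$j$th difference on a component of degree $e$ is $\min(j,e)d-m_1-\cdots-m_j$. The
\emph{positive imaginary roots} are the images under $W$ of the nonzero elements of
$\Pi\cap Q$. They satisfy $x\ge0$, $\deg x>0$ and $x^2\ge0$. For nonzero $x\in Q$,
\begin{equation}\label{imag}
\text{$x$ is a positive imaginary root}\iff x\cdot wE_i\ge0\text{ for all $w\in W$ and all $i$.}
\end{equation}
For the forward implication we may take $p_i$ to be the last ordinary point on its
component, and use $w^{-1}x\ge0$. Conversely, every element of $Wx$ has nonnegative
multiplicities, hence nonnegative degree. One of least degree, with its multiplicities put
in order, lies in $\Pi$.

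Let $\Phi$ be the set of all \emph{roots}: the real roots, the positive imaginary roots,
and their negatives. For a subgroup $G\subset Q$ put $G^\rt=\langle G\cap\Phi\rangle$. Our
invariant is
\[
M=N^\rt .
\]

Let $Y$ be the blow-up of the ordinary points only. Each $x\in Q$ is pulled back from $Y$.
Whether $x$ is nef, and the numbers $h^0(x)$ and $h^0(x+K)$, are the same on $X$ as on $Y$,
each surface being taken with its own canonical class. The curves disjoint from $D$ are
also the same. On $Y$ we have $D\cong C$ and $\Oc_D(x)=\varphi(x)$. So Theorem
\ref{harb}(b) gives
\begin{equation}\label{step}
h^0(F)-h^0(F+K)=\begin{cases}1&\text{if }F\in N,\\0&\text{if }F\notin N,\end{cases}
\qquad\text{for nef }F\in Q.
\end{equation}
Moreover,
\begin{equation}\label{eff}
\text{every $x\in N$ with $x^2=-2$ and $\deg x>0$ is effective.}
\end{equation}
Indeed, on $Y$ we have $h^2(x+K)=0$, so $H^1(x)$ maps onto $H^1(\Oc_D)\ne0$, while
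$\chi(x)=h^2(x)=0$.

\begin{lem}\label{curves}
Suppose all the points are ordinary. If $R\in\Neg(X)$ is not a component of $D$, then either
$R=wE_i$ for some $w\in W$ and some $i$, or $R$ is disjoint from $D$ and is a real root in $N$.
\end{lem}

\begin{proof}
Since $D\cdot R\ge0$, adjunction leaves two cases. Either $R^2=K\cdot R=-1$, or $R^2=-2$ and
$R$ is disjoint from $D$, so that $R\in N$. In both cases $\chi(R+K)=0$. The class $R+K$ is
not effective, because $h^0(R)=1$ and $R$ does not contain $D$.

If $\deg R=0$, then $R$ is some $E_i$. Otherwise choose $x=wR=dL-\sum m_iE_i$ of least
positive degree in the orbit of $R$, with the $m_i$ nonincreasing along each component. If
some $m_j<0$, then $x+K-E_j$ is always effective by \eqref{chi}. By Lemma \ref{nagata},
$R+K=w^{-1}(x+K-E_j)+w^{-1}E_j$ would then be effective. So all $m_j\ge0$. Also $x$ meets
the components of $D$ nonnegatively, and $x^2<0$. Lemma \ref{noether} therefore forces
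$x\cdot\alpha_0<0$, and by minimality $x'=s_{\alpha_0}x$ has $\deg x'\le0$.

If $R^2=-1$, then $x'$ is always effective, so $\deg x'=0$ and $x'$ is some $E_i$. Let
$R^2=-2$. If $m_j>0$ at a point that is not leading, then $\chi(x+E_j)=m_j\ge1$, so
$s_{\alpha_0}(x+E_j)=x'+E_j$ is always effective. Hence $\deg x'=0$, and $x'$ is a class
$E_u-E_v$ in $Q$, which is a real root. Otherwise the three leading multiplicities sum to
$3d$. Then $d^2+2=\sum m_i^2\ge3d^2$, so $d=1$ and $x=\alpha_0$.
\end{proof}

\begin{prop}\label{generate}
The group $M$ is generated by $\Neg(X)\cap Q$ together with the nef classes in $N$.
\end{prop}

\begin{proof}
The elements of $\Neg(X)\cap Q$ are the negative curves disjoint from $D$, so we may assume
all the points are ordinary. These curves are roots in $N$ by Lemma \ref{curves}. A nonzero
nef class in $N$ is a root by \eqref{imag}, since each $wE_i$ is effective. So the group
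$M'$ generated by all these classes lies in $M$.

Conversely, let $x\ge0$ be a root in $N$. Then $\deg x>0$, since $N$ contains no $E_i-E_j$.
Also $x$ is effective, by \eqref{eff} or by Riemann--Roch. We prove that $x\in M'$ by
induction on the degree. We may assume $x$ is not nef. Then $x\cdot R<0$ for some
$R\in\Neg(X)$. The class $x-R$ is effective, and $R$ is not a component of $D$.

Suppose $R=wE_i$. By \eqref{imag}, $x$ is real. Put $y=x+K-R$. By \eqref{chi},
$\chi(y)=-x\cdot R\ge1$. Since $x-R$ is effective and nonzero, $h^2(y)=h^0(R-x)=0$. So $y$
is effective, and hence always effective. Choose $w'\in W$ with $w'x$ simple. Then
$w'y+w'R=w'x+K$ has negative degree, contrary to Lemma \ref{nagata}.

By Lemma \ref{curves}, $R$ is thus a real root in $\Neg(X)\cap Q$. So $s_Rx=x-cR$, where
$c=-x\cdot R>0$, is a root in $N$ of smaller degree. If $s_Rx\ge0$, induction applies. If
not, $cR-x$ is a positive root in $N$ and so is effective. Since $x$ is effective and
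$h^0(cR)=1$, it follows that $x$ is a multiple of $R$.
\end{proof}

\begin{prop}\label{procedure}
The shape and the group $M$ determine $\Neg(X)$ and the function $h^0$. Each value $h^0(F)$
can be computed from them in finitely many steps.
\end{prop}

\begin{proof}
Call a class a \emph{candidate} if it is some $E_i$, or a component of $D$ of negative
square, or a class $x$ of positive degree such that either $x^2=K\cdot x=-1$, or $x^2=-2$
and $x\in M$. There are finitely many candidates of each degree, and all are effective. By
adjunction and Proposition \ref{generate} they include $\Neg(X)$. Order them
lexicographically by $(\deg x,-K\cdot x)$. A candidate $x$ that is not prime meets one of
its components $R$ negatively. Then $R\in\Neg(X)$, and $R$ precedes $x$, since $x-R$ has
positive degree or is a nonzero sum of $E_i$'s. So a candidate is in $\Neg(X)$ if and only
if it meets all earlier elements of $\Neg(X)$ nonnegatively. This finds $\Neg(X)$ one
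degree at a time.

Given $F$, apply the first of the following rules that is applicable.
\begin{enumerate}
\item If $\deg F<0$, then $h^0(F)=0$.
\item If $F\cdot R<0$ for some $R\in\Neg(X)$ with $\deg R\le\deg F$, then $h^0(F)=h^0(F-R)$.
\item If $\chi(F)\le0$, then $h^0(F)=0$.
\item If $K\cdot F<0$, then $h^0(F)=\chi(F)$.
\item Otherwise $h^0(F)=h^0(F+K)+1$ if $F\in M$, and $h^0(F)=h^0(F+K)$ if $F\notin M$.
\end{enumerate}
Rules (1) and (2) are clear. If neither applies and $F$ is effective, then $F$ is nef, so
$\chi(F)\ge1$. This proves (3). If (3) does not apply either, then $F$ is always effective,
hence nef, and (4) is Theorem \ref{harb}(a). In case (5), $F$ is nef with $K\cdot F=0$, so
$F\in Q$. By Proposition \ref{generate}, $F\in N$ if and only if $F\in M$, and we apply
\eqref{step}. The process stops, since each step lowers the degree or merely raises one
negative multiplicity by $1$.
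\end{proof}

\section{Configuration Types for Points on a Unique Cubic}

\begin{defn}
A shape is \emph{admissible} if $r\ge9$, every line in $C$ misses at least five of the
points, and every conic in $C$, smooth or not, misses at least two. A \emph{formal type} is
an admissible shape together with a subgroup $M\subset Q$ that is generated by roots and
contains neither $-K$ nor any $E_i-E_j$ with $i\neq j$.
\end{defn}

In an admissible shape a component of degree $1$, $2$ or $3$ has at least $2$, $5$ or $8$
ordinary points respectively, so Section \ref{cubic} applies.

\begin{thm}\label{class}
We have $h_Z(3)=9$ if and only if $Z$ lies on a reduced cubic for which the shape and the
group $M=N^\rt$ constitute a formal type. Two such sets have the same configuration type if
and only if they have the same formal type.
\end{thm}

\begin{proof}
Suppose $Z$ lies on exactly one cubic $C$. Then $r\ge9$. Also $Z$ lies on no conic, so $C$
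is reduced. Four points lie on a pencil of conics and one point on a pencil of lines, so
the shape is admissible. If $-K\in M$, then $D$ is orthogonal to its components, hence nef,
and \eqref{step} gives $h^0(-K)=2$. So $-K\notin M$.

Conversely, suppose the shape is admissible and a second cubic $C'$ contains $Z$. If the
common part of $C$ and $C'$ were a line or a conic, it would miss at most four points or
one point respectively, by B\'ezout's theorem. So there is no common part, $r=9$, and the
cubics meet transversally. The proper transform of $C'$ has class $-K$ and is disjoint from
$D$. Thus $-K$ is a nef class in $N$, and $-K\in M$.

By Proposition \ref{procedure}, the formal type determines $h^0$. Now suppose $h^0$ is
given. We then know the effective classes, hence the nef classes. We also know $\Neg(X)$,
which consists of the effective classes of negative square that are not sums of two nonzero
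effective classes. Since $|-K|=\{D\}$, the components of $D$ are the nonzero effective
classes $x$ that are not such sums and have $-K-x$ effective. This gives the shape and $Q$.
Formula \eqref{step} tells us which nef classes lie in $N$, so Proposition \ref{generate}
gives $M$.
\end{proof}

A formal type is \emph{representable} over $k$ if it comes from points of $\PP^2(k)$. By the
description of $\Pic^0(C)$, a given shape allows
\begin{itemize}
\item the group $k^*$ unless some $p_i$ is a triple point of $C$;
\item elliptic curves exactly when $C$ is irreducible and all the points are ordinary;
\item the group $k$ exactly when either all the points are ordinary, or just one is not and
it lies on every component.
\end{itemize}
Let $M^\sat=Q\cap M_\QQ$. In (m) and (e) below, ignore the conditions on $p$ when $p=0$.

\begin{thm}\label{rep}
A formal type is representable over $k$ if and only if there is a subgroup $N\subset Q$ with
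$N^\rt=M$, of finite index if $k$ is small, such that one of the following holds. Here $T$
is the torsion subgroup of $Q/N$.
\begin{itemize}
\item[(m)] The shape allows $k^*$, and $T$ is cyclic of order prime to $p$.
\item[(e)] The shape allows elliptic curves, $T$ can be generated by two elements, and the
$p$-part of $T$ is cyclic.
\item[(a)] The shape allows $k$, and either $p=0$ and $T=0$, or $p>0$ and $pQ\subset N$.
\end{itemize}
If $k$ is not small, it suffices to try $N=M+pQ$ and the finitely many $N$ between $M$ and
$M^\sat$. The type is representable over a small field if and only if it is representable
over the other algebraically closed fields of that characteristic and $\Phi$ has finite
image in $Q/M$. There is an algorithm which, given a shape and generators of a subgroup,
decides whether they form a formal type representable over $k$.
\end{thm}

We need three preliminary results.

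\begin{lem}\label{period}
Fix a shape, and a cubic $C$ on which it can occur. Let $\psi:Q\to\Pic^0(C)$ be a
homomorphism that kills no $E_i-E_j$ with $i\ne j$. Then, for a suitable embedding of $C$
as a plane cubic, there are distinct points with the given shape and $\varphi=\psi$.
\end{lem}

\begin{proof}
Put the points that are not ordinary at the required singular points. Choose the first
ordinary point on each component arbitrarily among the smooth points. The conditions
$\Oc_C(p_i-p_j)=\psi(E_i-E_j)$ determine the others, and they are distinct. It remains to
arrange $\varphi(\alpha_0)=\psi(\alpha_0)$. If $C$ contains a line, then as its first point
varies, $\varphi(\alpha_0)$ takes every value. If $C$ is irreducible with leading points
$p_i,p_j,p_l$, embed it by $\psi(\alpha_0)\otimes\Oc_C(p_i+p_j+p_l)$.
\end{proof}

The main difficulty is to compute $N^\rt$ when $\Phi$ is infinite. Put
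$\widehat Q=\ZZ L\oplus Q$. This lattice is stable under $W$, and its form is nondegenerate
with exactly one positive eigenvalue. Let $\Sigma\subset\widehat Q_\RR$ be the cone of
dominant classes $sL+x$, with $s\ge0$ and $x\in Q_\RR$, whose multiplicities are
nonnegative. It is rational polyhedral. It spans $\widehat Q_\RR$, because $L+\epsilon x$ is
an interior point if $x$ has positive, strictly decreasing multiplicities at the ordinary
points of each component and $\epsilon>0$ is small. By Lemma \ref{noether}, $\Sigma$ lies
in the cone of classes with $\deg y\ge0$ and $y^2\ge0$. Any two classes in the latter cone
have nonnegative product, and reflections in vectors of negative square preserve it.

The next lemma is a finiteness statement of a kind familiar from reduction theory.

\begin{lem}\label{siegel}
For each $c>0$, only finitely many $u\in\widehat Q$ with $u^2=-c$ are orthogonal to some
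$y\in\Sigma$ with $y^2>0$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_t\in\widehat Q$ generate $\Sigma$. Suppose the integers $u\cdot a_i$ take
both signs. Whenever $u\cdot a_i>0>u\cdot a_j$, reflecting $a_i$ in $u$ and pairing with
$a_j$ gives
\[
a_i\cdot a_j+\tfrac2c(u\cdot a_i)(u\cdot a_j)\ge0 .
\]
This bounds all the $u\cdot a_i$, leaving finitely many $u$. If the $u\cdot a_i$ do not take
both signs, then $y$ is a nonnegative combination of those $a_i$ orthogonal to $u$. The sum
$z$ of these $a_i$ therefore has $z^2>0$. There are finitely many possible $z$, and each
$z^\perp$ is negative definite.
\end{proof}

\begin{prop}\label{compute}
There is an algorithm that computes $N^\rt$ from generators of any subgroup $N\subset Q$.
\end{prop}

\begin{proof}
Call a subgroup $\Lambda\subset\widehat Q$ \emph{active} if $\Lambda_\RR\cap\Sigma$ contains
a vector of positive square. This can be tested: find generators of that cone and square
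their sum. The group $\Lambda_0=\ZZ L+N$ is active, since $L\in\Sigma$.

Only finitely many of the groups $w\Lambda_0$ are active. Indeed, let $u_1,\dots,u_s$ be a
basis of the negative definite lattice $\Lambda_0^\perp\subset\widehat Q$. If $w\Lambda_0$
is active, Lemma \ref{siegel} leaves finitely many choices for each $wu_j$, hence for the
saturation of $w\Lambda_0$. The index of $w\Lambda_0$ in its saturation does not depend on
$w$. We can therefore list the finite set $\Gamma$ of groups that can be reached from
$\Lambda_0$ by simple reflections, passing only through active groups.

For $\Lambda\in\Gamma$, let $G(\Lambda)$ initially be generated by the simple roots in
$\Lambda$ and by $\Lambda\cap\Pi$. This is computable, since $\Lambda\cap\Pi$ generates the
intersection of $\Lambda$ with the span of the rational cone $\Lambda_\RR\cap\Pi$. Now,
whenever $\alpha$ is simple and both $\Lambda$ and $s_\alpha\Lambda$ are in $\Gamma$ (they
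may be equal), replace $G(\Lambda)$ by $G(\Lambda)+s_\alpha G(s_\alpha\Lambda)$. Repeat
until no group changes; this happens by the ascending chain condition. At every stage
$G(\Lambda)\subset\langle\Lambda\cap\Phi\rangle$, so $G(\Lambda_0)\subset N^\rt$. We claim
that at the end every root $x\ge0$ in $N$ lies in $G(\Lambda_0)$.

Starting from $w_0=1$ and $t_0=0$, we construct $w_j\in W$ and $t_j\ge0$ such that
\[
x_j=w_jx\ge0\qquad\text{and}\qquad y_j=w_j(L+t_jx)\text{ is dominant.}
\]
Stop if $x_j$ is simple or dominant. Otherwise there is a largest $t_{j+1}\ge t_j$ for which
$w_j(L+t_{j+1}x)$ is dominant. This class is orthogonal to a simple root $\alpha$ with
$x_j\cdot\alpha<0$. Put $w_{j+1}=s_\alpha w_j$. Then $y_{j+1}$ is dominant, and $x_{j+1}$
is a positive root whose coefficients have smaller sum than those of $x_j$. So the
construction stops, say at $j=n$.

Each $w_j\Lambda_0$ is active. Indeed $y_j-L=(w_jL-L)+t_jx_j\ge0$, so $y_j\in\Sigma$ by
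\eqref{last}. Also $y_j\cdot x_j\ge0$, so
\[
y_j^2=(L+t_jx)\cdot L+t_j\,(y_j\cdot x_j)\ge1 .
\]
Thus every $w_j\Lambda_0$ is in $\Gamma$. The root $x_n$ is simple or, by \eqref{last}, lies
in $\Pi$. So $x_n\in G(w_n\Lambda_0)$, and descending induction on $j$ gives
$x\in G(\Lambda_0)$.
\end{proof}

Recall that $\sT_{a,b,c}$ is of finite, affine or indefinite type according as
$1/a+1/b+1/c$ is greater than, equal to or less than $1$ \cite[Chapter 4]{Kac}. In the
finite case $\Phi$ is finite. In the affine case the imaginary roots are the nonzero
multiples of a primitive class $\delta$, and the real roots are the preimages of the
finitely many roots of $Q/\ZZ\delta$ \cite[Proposition 6.3]{Kac}. In the indefinite case,
some combination of the simple roots with positive coefficients meets every simple root
positively \cite[Theorem 4.3]{Kac}. It is an interior point of $\Pi$, so the imaginary
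roots span $Q_\QQ$.

\begin{proof}[Proof of Theorem \ref{rep}]
By Lemma \ref{period}, the type is representable if and only if, for some $N$ with
$N^\rt=M$, the group $Q/N$ embeds in a group allowed by the shape. For a prime $\ell\ne p$,
the $\ell$-primary torsion is $\QQ_\ell/\ZZ_\ell$ in $k^*$ and $(\QQ_\ell/\ZZ_\ell)^2$ in an
elliptic curve. For $p>0$, the $p$-primary torsion is $\QQ_p/\ZZ_p$ in an ordinary elliptic
curve and is zero in the other cases. These groups are torsion if $k$ is small, and have
infinite rank otherwise \cite[Theorem 10.1]{FJ}. The additive group $k$ is an
infinite-dimensional vector space over the prime field. This proves the first assertion.

Suppose $k$ is not small and $N$ satisfies the conditions. In case (a) with $p>0$, replace
$N$ by $M+pQ$. In the other cases replace it by $N\cap M^\sat$; the new torsion group
embeds in the old one. This proves the second assertion.

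Suppose the type is representable over a small field, so $N$ has finite index. Every
imaginary root then has a positive multiple in $N$, and this multiple, being a root, is in
$M$. So either the diagram is finite, or it is affine and $M\cap\ZZ\delta\ne0$, or it is
indefinite and $Q/M$ is finite. These are exactly the cases in which $\Phi$ has finite
image in $Q/M$. Conversely, suppose this image is finite and $N$ satisfies (m) or (e), with
$Q/N\cong T\oplus\ZZ^s$. For a large prime $\ell$ there is a homomorphism
$T\oplus\ZZ^s\to T\oplus\ZZ/\ell\ZZ$ that kills none of the finitely many nonzero images of
roots. Its kernel in $Q$ has finite index and satisfies the same conditions as $N$. In case
(a) with $p>0$ the index is already finite.

Finally, Proposition \ref{compute} decides whether $M^\rt=M$, and whether $N^\rt=M$ for each
of the finitely many $N$ to be tried.
\end{proof}

The condition $-K\notin M$ played no role in this proof. We use this in Section
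\ref{pencils}.

\begin{example}
Take ten points: the common point of three concurrent lines, and three more on each line.
This shape is admissible, has affine diagram $\sT_{3,3,3}$, and allows only the group $k$.
When $p>0$, the roots in $pQ$ are the nonzero multiples of $p\delta$. So the type with $M=0$
is representable exactly in characteristic $0$. For each prime $\ell$, the type with
$M=\ZZ\ell\delta$ is representable exactly in characteristic $\ell$, and rule (5) gives
$h^0(m\delta)=1+\lfloor m/\ell\rfloor$ for $m\ge0$. Thus every characteristic is singled out
by a configuration type of ten points.
\end{example}

\section{The Case of Nine Points on a Unique Cubic}

Up to relabeling there are sixteen admissible shapes with $r=9$. They are read off from the
definition and are given in Table \ref{shapes}. Thirteen have a finite diagram. For these,
$M$ ranges over the finitely many root sublattices of $Q$ that contain no $E_i-E_j$.

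For the other three, $\delta=-K$. Write $Q=\overline Q\oplus\ZZ\delta$, where $\overline Q$
is $\sE_6$, $\sE_7$ or $\sE_8$, and fix a base $\beta_1,\dots,\beta_s$ for each root
sublattice of $\overline Q$. The projection of $M$ to $\overline Q$ is such a sublattice.
So the subgroups generated by roots are, without repetition,
\[
M=\langle m\delta,\ \beta_1+n_1\delta,\ \dots,\ \beta_s+n_s\delta\rangle,
\qquad m\ge0,\quad n_i\in\ZZ/m\ZZ .
\]
The formal types are those with $m\ne1$ that contain no $E_i-E_j$. For nine points, the
search for $N$ in Theorem \ref{rep} can be removed.

\begin{thm}\label{nine}
Consider a formal type with $r=9$, and let $T$ be the torsion subgroup of $Q/M$. If $k$ is
not small, the type is representable over $k$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] The shape allows $k^*$, and $T$ is cyclic of order prime to $p$.
\item[(ii)] The shape allows elliptic curves, and $T$ can be generated by two elements and
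has cyclic $p$-part.
\item[(iii)] The shape allows elliptic curves, $p\ne2$, $|T|=8$, and $M$ has a basis of
eight pairwise orthogonal real roots whose sum is in $2Q$.
\item[(iv)] The shape allows $k$, and either $p=0$ and $T=0$, or $p>0$ and every root in
$M+pQ$ is in $M$.
\end{itemize}
If $k$ is small the same holds, except that for an affine diagram we must also have $m\ne0$.
\end{thm}

\begin{proof}
Conditions (i), (ii) and (iv) are the cases $N=M$ and $N=M+pQ$ of Theorem \ref{rep}. It
remains to consider $M\subsetneq N\subset M^\sat$ with $N^\rt=M$. Let a bar denote the image
in $\overline Q$, where $\overline Q=Q$ for a finite diagram. In the affine case
$N\cap\ZZ\delta=M\cap\ZZ\delta$. So in both cases $\overline N\ne\overline M$. No vector of
square $-2$ lies in $\overline N\setminus\overline M$, since it would lift to a root in
$N\setminus M$.

For an irreducible root lattice of rank $n$, every coset in the dual lattice has a vector
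$v$ with $|v^2|\le n/2$, and the inequality can be made strict except for the nonzero coset
of $\sA_1$. Indeed, the least values on the nonzero cosets are $i(n+1-i)/(n+1)$ for
$\sA_n$, $1$ or $n/4$ for $\sD_n$, $4/3$ for $\sE_6$ and $3/2$ for $\sE_7$
\cite[Chapter 4]{CS}. Now $\overline N$ is even, so $|v^2|\ge4$ on
$\overline N\setminus\overline M$, while $\overline M$ has rank at most $8$. Hence
$\overline M=8\sA_1$, and $\overline N$ is obtained by adjoining half the sum of its basis.
It follows that $\overline Q=\sE_8$, $\overline Q/\overline M\cong(\ZZ/2\ZZ)^4$ and
$\overline Q/\overline N\cong(\ZZ/2\ZZ)^3$.

If the diagram is finite or $m\ne0$, then $Q/N$ is finite and needs at least three
generators, so this $N$ gives nothing beyond (iv). If $m=0$, then $T$ embeds in
$\overline Q/\overline M$ with cyclic cokernel, so $|T|$ is $8$ or $16$. The torsion of
$Q/N$ is accordingly $(\ZZ/2\ZZ)^2$ or $(\ZZ/2\ZZ)^3$. Beyond (iv), only the first can be
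used, and only in case (e) with $p\ne2$. This is (iii). Conversely, under (iii), adjoining
the half sum adds only vectors of square at most $-4$, so it adds no roots, and (e) holds.
The last assertion follows from Theorem \ref{rep}.
\end{proof}

\section{Points on a Pencil of Cubics}\label{pencils}

We now assume $h_Z(3)\le8$. In view of \cite{GHM}, we may suppose that $r\ge9$ and that $Z$
lies on no conic.

\begin{thm}\label{pencil}
Up to relabeling, the configuration types with $r\ge9$, $h_Z(2)=6$ and $h_Z(3)\le8$ are the
following. Each occurs over every $k$, except as stated.
\begin{itemize}
\item[I.] A smooth conic contains all the points but one, $q$. Exactly $j$ lines through $q$
contain two further points, where $0\le j\le(r-1)/2$.
\item[II.] Two lines contain all the points but one, $q$. Apart from their intersection they
contain $a$ and $b$ points, where $3\le a\le b$ and $r-1-a-b\in\{0,1\}$. Exactly $j$ lines
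through $q$ contain two further points, where $0\le j\le a$.
\item[III.] A line contains all the points but the vertices of a triangle. Exactly $j$ sides
of the triangle contain a third point, where $0\le j\le3$.
\item[IV.] A line $\lambda$ contains all the points but four, no three of which are
collinear. Give each of the three singular conics through these four the symbol $v$ if its
vertex is in $Z$, and otherwise the number $0$, $1$ or $2$ of points of $Z\cap\lambda$ on
it. Let $j$ count the smooth conics through the four points and two points of
$Z\cap\lambda$. The type is given by the unordered triple of symbols and by $j$, where $2j$
plus the sum of the symbols is at most $r-4$, with $v$ counted as $1$. The triple $111$
gives two types, according as the three lines involved are concurrent or not. The triple
$vvv$ occurs only with $j=0$, and exactly when $p=2$. The cases with exactly two symbols $v$
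occur exactly when $p\ne2$, except that $vv0$ with $j=0$ always occurs.
\item[V.] The set $Z$ is the complete intersection of two cubics, and its collinear triples
form one of the systems in Table \ref{systems}. System $11$ never occurs, and system $10$
occurs exactly when $p\ne2$.
\end{itemize}
\end{thm}

\begin{proof}
Take two cubics through $Z$. If they have no common component, then $r=9$ and we are in
case V. Otherwise a conic misses only one point, or a line misses at most four. Since $Z$
is on no conic, this leads to one of I--IV. The five families are disjoint, as one sees by
comparing their largest subsets on a line or a smooth conic and the remaining points. Which
subsets lie on lines and on conics is determined by the configuration type, so different
entries of the list give different types.

\emph{Cases I--IV.} In I and II, let $C$ be the conic together with a general line through
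$q$. A class $x\in Q$ of degree $d>0$ has multiplicity $d$ at $q$, so $x^2\le-2d$. In III and
IV, let $C$ be the line together with a general conic through the other $n$ points, where
$n$ is $3$ or $4$. Then $x^2\le d^2-4d^2/n-d$. So there are no imaginary roots. A root of
positive degree is the class of a line through three points or, in IV, of a conic through
the four points and two points of $\lambda$. Such a line or conic, if it exists, has no
component in common with $C$. By this and \eqref{eff}, the root is in $N$ exactly when the
curve exists. By Proposition \ref{procedure}, these incidences determine the type.

The listed data determine the incidences up to relabeling. In IV this is because the
permutations of the four points induce all permutations of the three singular conics, and
those fixing each conic interchange the two lines in an even number of them.

To realize I--III, choose the required collinear triples and then add general points of the
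conic or the lines. In I, take $q$ off some tangent line. For IV, take the four points to be
$(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$. The three vertices are $(1,1,0)$, $(1,0,1)$
and $(0,1,1)$, and they are collinear exactly when $p=2$. The conics cut out a pencil of
binary quadratic forms on $\lambda$. If there is at most one $v$, take $\lambda$ general
subject to containing the required vertex. If there are at least two, $\lambda$ is
determined. Unless $\lambda$ contains all three vertices, some form in the pencil has
distinct roots. The general one then does too, so $j$ and the numerical symbols can be
chosen freely. If $\lambda$ contains all three, then $p=2$ and the pencil is spanned by
squares, so consists of squares. Then $j=0$, and each symbol is $0$ or $v$ at will.

\emph{Case V.} The cubics meet transversally, so every member of the pencil is smooth at
the nine points. A line in a member passes through three of them, so only finitely many
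members are reducible. Let $C$ be an irreducible one. Then $\delta=-K\in M$. The $240$ roots
of $Q/\ZZ\delta=\sE_8$ are represented, once each, by the $72$ classes $E_i-E_j$ and the
$168$ classes $\pm(L-E_i-E_j-E_l)$. So the collinear triples determine $M$, and hence the
type. Two collinear triples share at most one point. If two are disjoint, the remaining
three points are collinear too, since the three classes sum to $\delta$. Call three
disjoint triples a \emph{partition}. A triple lies in at most one partition. We enumerate
the systems of triples with these properties.

Suppose there is no partition, so any two triples meet. If no point is on three triples,
there are at most four triples, and we get systems 1, 2, 3, 5 and 8. If a point is on four,
every triple contains it, giving system 6. Otherwise we may assume that the triples through
a are abc, ade and afg. Each other triple takes one point from each of bc, de and fg, and
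any two agree in exactly one choice. After relabeling they are among bdf, beg, cdg and cef,
and only their number matters. This gives systems 4, 7, 9, 10 and 11.

Suppose there is exactly one partition. The other triples meet each of its parts once and
meet each other. Three of them through one point leave room for no fourth. If no three
share a point there are at most four, with one system for each number. This gives systems
12--17. Finally, two partitions are the rows and columns of a $3\times3$ array, and the
other triples are graphs of permutations. Two such graphs are disjoint exactly when the
permutations are distinct and have the same sign. So each sign contributes $0$, $1$ or $3$
triples, giving systems 18--23.

Given one of these systems, let $M$ be generated by $\delta$ and the classes of the triples.
Its image in $\sE_8$ is an orthogonal sum $a\sA_1+b\sA_2$, where $b$ counts the partitions
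and $a$ the other triples. So $M$ contains no further triple and no $E_i-E_j$. The torsion
group $T$ of $Q/M$ embeds in the discriminant group $(\ZZ/2\ZZ)^a\times(\ZZ/3\ZZ)^b$, and
$|T|^2$ divides $2^a3^b$. Since $\sE_8$ is even and $a\le7$, an element of order $2$ is half
the sum of four of the $a$ orthogonal roots. Two different such sets of four share exactly
two roots. So the $2$-part of $T$ has order at most $2$ if $a\le5$, and at most $4$ if $a=6$.
The $3$-part has order at most $3$ if $b\le3$, and at most $9$ if $b=4$.

By the proof of Theorem \ref{rep}, case (e) with $N=M$, every system is therefore realized
on a smooth cubic, except possibly system 11, system 10 for $p=2$, and system 23 for $p=3$.
This includes small fields, as $\delta\in M$. The points form a complete intersection, since
$h^0(-K)=2$ by \eqref{step}. For $p=3$, system 23 is realized by the common zeros of
$x^3-xz^2$ and $y^3-yz^2$. In systems 10 and 11 the points c, e, f are the vertices of the
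singular conics through a, b, d, g. So system 10 requires $p\ne2$. System 11 requires $p=2$,
with a, \dots, g the points of $\PP^2(\mathbb{F}_2)$. If h is then $(u,v,w)$, the cubic
\[
u^2yz(y+z)+v^2xz(x+z)+w^2xy(x+y)
\]
contains a, \dots, g and is singular at h. By the Cayley--Bacharach theorem it is in the
pencil, which is impossible.
\end{proof}

\begin{thm}\label{finite}
Let $h$ be the Hilbert function of a finite set of points of $\PP^2$. Over any $k$, the sets
with Hilbert function $h$ have finitely many configuration types if and only if $h(3)\le8$.
\end{thm}

\begin{proof}
If $h(3)\le8$, apply \cite{GHM} and Theorem \ref{pencil}. Suppose $h(3)\ge9$. There are
integers $d_1>\cdots>d_s\ge1$ with
\[
h(t)-h(t-1)=\#\{i: i-1\le t\le i+d_i-2\},
\]
and for any $s$ distinct lines, any set consisting of $d_i$ points on the $i$th line, none on
two of the lines, has Hilbert function $h$ \cite{GMR,GMS}. Since $h(3)-h(2)\ge3$, we have
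$s\ge3$ and $d_3\ge2$.

Consider an admissible shape that allows $k^*$ and has an imaginary root $x$. For each large
prime $\ell$, choose $\psi:Q\to\ZZ/\ell\ZZ\subset k^*$ nonzero on $x$, on all $E_i-E_j$ in
$Q$, and on $-K$ if $-K\in Q$. Lemma \ref{period} gives points with
$M\cap\ZZ x=\ZZ\ell x$. By Theorem \ref{class} these sets lie on a unique cubic and have
pairwise different types. They still have different types after further points are added.

If $1/d_1+1/d_2+1/d_3\le1$, apply this to $d_1$, $d_2$ and $d_3$ ordinary points on three
lines, and add the points on the remaining lines. Otherwise $(d_1,d_2,d_3)$ is $(4,3,2)$ or
$(5,3,2)$, and the first difference of $h$ is $(1,2,3,3)$, $(1,2,3,3,1)$, $(1,2,3,4)$ or
$(1,2,3,4,1)$. Apply the construction to nine ordinary points on an irreducible cubic. Then
add, respectively, nothing, a point of the cubic, a point off the cubic, or one of each.
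\end{proof}

\begin{rem}
A reader combining these lists with those of \cite{GHM} should make one correction. The
eight point type 95, with lines abc, ade, bdf and conics bcdegh, acdfgh, abefgh, is stated
there to be representable in every characteristic. It is not representable when $p=2$. The
quadratic transformation centered at a, g, h turns these six curves into the lines abc,
ade, cdf, bef and the conics bcdegh, abdfgh. The one centered at b, d, g then gives the lines
abc, ade, cdf, bef, ceh, afh. At each step no line joining two centers contains a third
point, so the points stay distinct and the surface is unchanged. When $p=2$ the points b, d,
h are now collinear, which gives a seventh curve of square less than $-1$.
\end{rem}

\section{Points on a Quartic}

On a cubic, a configuration type imposes only relations in a single commutative group. A
union of four lines can contain both a cubic with group $k$ and a cubic with group $k^*$.
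This is enough for von Staudt's constructions of sums and products, which also underlie
Mn\"ev's universality theorem \cite{Mn}. By the \emph{ideal of relations} of $\xi\in k^n$ we
mean the kernel of evaluation $\ZZ[x_1,\dots,x_n]\to k$. Every prime ideal arises in this
way for some $k$.

\begin{thm}\label{quartic}
Let $\xi\in k^n$ have ideal of relations $\mathfrak p$. There is a set $Z$ on a union of four
lines with the following property. Over any algebraically closed field $k'$, the projective
equivalence classes of ordered sets with the configuration type of $Z$ are parametrized by a
set of zeros of $\mathfrak p$ in $(k')^n$, and this set includes every point whose ideal of
relations is $\mathfrak p$.
\end{thm}

\begin{proof}
Write generators of $\mathfrak p$ as $f_j-g_j$, where $f_j$ and $g_j$ have nonnegative
coefficients. Let $\Omega\subset k$ consist of $0$, $1$, the $\xi_i$, and all values met in
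computing the $f_j(\xi)$ and $g_j(\xi)$ from these by additions and multiplications. Let $Z$
be the set consisting of $O=(0,1,0)$ and, for $t\in\Omega$, the points
\[
A(t)=(0,t,1),\quad B(t)=(1,t,1),\quad S(t)=(1,t,0),\quad H(t)=(-t,0,1).
\]
It lies on $xyz(x-z)=0$. The points $A(s),S(t),B(u)$ are collinear exactly when $u=s+t$, and
$A(u),S(s),H(t)$ are collinear exactly when $u=st$.

Let $Z'$ have the same type, and mark corresponding points with primes. The two sets have
the same collinear triples. There is a unique coordinate system in which $A'(t)=A(t)$ and
$B'(t)=B(t)$ for $t=0,1$. Then $O'=O$ and $S'(0)=S(0)$, so each of the four families of
points lies on the same line as before. Write $A'(t)=A(\sigma(t))$. The collinear triples
\[
\{A(t),S(0),B(t)\},\qquad\{A(0),S(t),B(t)\},\qquad\{A(t),S(1),H(t)\}
\]
give in turn $B'(t)=B(\sigma(t))$, $S'(t)=S(\sigma(t))$ and $H'(t)=H(\sigma(t))$. Hence
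$\sigma:\Omega\to k'$ preserves those sums and products that lie in $\Omega$. So
$\xi'=(\sigma(\xi_1),\dots,\sigma(\xi_n))$ is a zero of $\mathfrak p$, and it determines
$\sigma$ and $Z'$.

Conversely, if $\xi'$ has ideal of relations $\mathfrak p$, then $\xi\mapsto\xi'$ extends to
an isomorphism between the fields they generate. This carries $Z$ to a set of the same type,
because Hilbert functions are unchanged by field extension.
\end{proof}

For example, for every number field there is a configuration type of points on a quartic
whose complex realizations correspond exactly to the complex embeddings of that field.

\section{The Tables}

In Table \ref{shapes}, the second column gives the number of ordinary points on each
component, with the line first in the case of a line and a conic. The letters m, e and a
stand for the groups $k^*$, elliptic curves and $k$. For three lines, $ij$ denotes the
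intersection of the $i$th and $j$th lines.

\begin{table}[ht]
\small
\begin{tabular}{lllll}
Cubic & Ordinary points & Other points & Diagram & Groups\\ \hline
irreducible & $9$ & none & $\widetilde\sE_8$ & m, e, a\\
 & $8$ & one double & $\sE_8$ & m, a\\ \hline
line and conic & $(3,6)$ & none & $\widetilde\sE_7$ & m, a\\
 & $(2,7)$ or $(4,5)$ & none & $\sE_8$ & m, a\\
 & $(2,6)$ or $(3,5)$ & one double & $\sE_7$ & m, a\\
 & $(2,5)$ & two double & $\sE_6$ & m\\ \hline
three lines & $(3,3,3)$ & none & $\widetilde\sE_6$ & m, a\\
 & $(2,3,4)$ & none & $\sE_7$ & m, a\\
 & $(2,3,3)$ & one triple & $\sE_6$ & a\\
 & $(2,3,3)$ & one double: $12$ or $23$ & $\sE_6$ & m\\
 & $(2,2,4)$ & one double: $12$ & $\sD_6$ & m\\
 & $(2,2,3)$ & two double: $12$ and $13$ & $\sD_5$ & m\\
 & $(2,2,2)$ & three double & $\sD_4$ & m
\end{tabular}
\medskip
\caption{The sixteen admissible shapes of nine points}\label{shapes}
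\end{table}

In Table \ref{systems} the nine points are a, \dots, i, and
\begin{gather*}
P_1=\{\text{abc, def, ghi}\},\qquad P_2=\{\text{adg, beh, cfi}\},\\
P_3=\{\text{aei, bfg, cdh}\},\qquad P_4=\{\text{afh, bdi, ceg}\}.
\end{gather*}

\begin{table}[ht]
\small
\begin{tabular}{rl@{\qquad}rl}
No. & Triples & No. & Triples\\ \hline
1 & none & 13 & $P_1$, adg\\
2 & abc & 14 & $P_1$, adg, aeh\\
3 & abc, ade & 15 & $P_1$, adg, aeh, afi\\
4 & abc, ade, afg & 16 & $P_1$, adg, aeh, bdh\\
5 & abc, ade, bdf & 17 & $P_1$, adg, aeh, bdh, beg\\
6 & abc, ade, afg, ahi & 18 & $P_1$, $P_2$\\
7 & abc, ade, afg, bdf & 19 & $P_1$, $P_2$, aei\\
8 & abc, ade, bdf, cef & 20 & $P_1$, $P_2$, aei, afh\\
9 & abc, ade, afg, bdf, beg & 21 & $P_1$, $P_2$, $P_3$\\
10 & abc, ade, afg, bdf, beg, cdg & 22 & $P_1$, $P_2$, $P_3$, afh\\
11 & abc, ade, afg, bdf, beg, cdg, cef & 23 & $P_1$, $P_2$, $P_3$, $P_4$\\
12 & $P_1$ & &
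\end{tabular}
\medskip
\caption{Systems of triples for complete intersections of two cubics}\label{systems}
\end{table}

\end{document}
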